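\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{DTW Barycenter Averaging Has\\ Superpolynomial Smoothed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DTW Barycenter Averaging (DBA) is the standard heuristic for averaging time
series under dynamic time warping. Like the $k$-means method, it is fast in
practice and exponential in the worst case. Br\"uning, Driemel, Erg\"ur, and
R\"oglin bounded its smoothed number of iterations on $n$ sequences of length
$m$ in $\RR^d$, perturbed by Gaussians of standard deviation $\sigma$. Their
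bound contains a factor $m^{8n/d}$, and it remained open whether DBA, like
$k$-means, has polynomial smoothed complexity.

We prove that it does not. In every fixed dimension, including $d=1$, there
are instances with $m$ and $1/\sigma$ polynomial in $n$ such that, with high
probability over the perturbation, the longest run of DBA has
$2^{n^{\Omega(1)}}$ iterations. The proof uses random signed sums to find an
initial assignment that cancels the noise to exponential precision. From this
assignment, DBA simulates a threshold network with an exponentially long
transient.
\end{abstract}

\section{Introduction}

Dynamic time warping (DTW) compares two time series after aligning them
monotonically. Many tasks, clustering among them, call for an average of
several series under this distance. Computing an optimal average is
NP-hard~\cite{BFN}, and the usual remedy is the DBA algorithm of Petitjean,
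Ketterlin, and Gan\c{c}arski~\cite{PKG}. It aligns all series with the current
average, moves every point of the average to the mean of the points aligned
with it, and repeats.

DBA needs few iterations on real data and exponentially many in the worst
case~\cite{BDER}. Smoothed analysis~\cite{ST} addresses such discrepancies by
adding a little random noise to a worst-case input. For the closely related
$k$-means method, this makes the expected number of iterations
polynomial~\cite{AMR}. In this paper, we show that noise does not have the same
effect on DBA.

\subsection{DBA Algorithm}

The input consists of $n$ sequences of $m$ points in $\RR^d$ and a number $k$.
A \emph{warping path} is a sequence of pairs from $(1,1)$ to $(m,k)$ with steps
$(1,0)$, $(0,1)$, and $(1,1)$. Its cost for an input sequence
$x_1,\dots,x_m$ and \emph{centers} $c_1,\dots,c_k\in\RR^d$ is the sum of
$\norm{x_i-c_j}^2$ over its pairs $(i,j)$. For such a pair, we say that $x_i$
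is \emph{matched} to center $j$. An \emph{assignment} consists of one warping
path for every input sequence. DBA works as follows.
\begin{enumerate}
\item Start with an assignment $\pi$.
\item For every $j$, let $c_j$ be the mean of the points that $\pi$ matches to
      center $j$.
\item If all paths of $\pi$ have minimum cost for these centers, stop.
      Otherwise, replace them by paths of minimum cost and return to Step~2.
\end{enumerate}

We use the smoothed model of~\cite{BDER}. An adversary places all points in
$[0,1]^d$, and every coordinate receives independent Gaussian noise with mean
$0$ and standard deviation $\sigma$. Let $L$ be the largest number of
iterations on the perturbed input, over all initial assignments. The
\emph{smoothed complexity} is the supremum of $\Ex[L]$ over the choices of the
adversary.

\subsection{Related Work}

The $k$-means method can take exponentially many iterations in the plane, as
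shown by Vattani~\cite{Vattani}. Arthur, Manthey, and R\"oglin~\cite{AMR}
proved a polynomial smoothed bound that covers all initializations at once.

The closest work to ours is by Br\"uning, Driemel, Erg\"ur, and
R\"oglin~\cite{BDER}. They transferred Vattani's worst-case instance to DBA,
and for $d\ge2$ they proved
\begin{equation}\label{eq:known}
  \Ex[L]=\widetilde O\bigl(n^2m^{8n/d+6}d^4k^6\sigma^{-2}\bigr).
\end{equation}
They point out that the techniques for $k$-means do not suffice to get tight
bounds for general $n$. To our knowledge, \eqref{eq:known} has not been
improved, and no superpolynomial smoothed lower bound for DBA was known.

Such lower bounds exist for some other algorithms. Christ and
Yannakakis~\cite{CY} proved one for policy iteration. Michel and
Scott~\cite{MS} proved one for 3-FLIP for Max-Cut, using suitable combinations
of the random edge weights to control the improvements.

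Two of our tools are variants of known results. Lueker~\cite{Lueker} showed
that subset sums of few random numbers approximate a whole interval with
exponentially small error. Multidimensional results, proved by the second
moment method, were given by Turner et al.~\cite{TMR} and Becchetti et
al.~\cite{Becchetti}, among others. Pensia et al.~\cite{Pensia} used random
subset sums to find a prescribed neural network inside a random one, which is
similar in spirit to our use of them. Symmetric threshold networks with
exponential transients were constructed, for instance, by Haken and
Luby~\cite{HL} and by Goles and Mart\'inez~\cite{GM}. We prove the versions of
both tools that we need.

\subsection{New Results}

Our main result is a smoothed lower bound. It holds in the common setting in
which the average is as long as the input sequences.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for all sufficiently
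large integers $\ell$ and all $1\le d\le\ell$. There are $n,m\le\ell^C$ such
that, for every $0<\sigma\le\ell^{-C}$, some instance of $n$ sequences of $m$
points in $[0,1]^d$, with $k=m$, satisfies
\[
  \Pr\bigl[L\ge 2^{\ell}\bigr]\ge 1-1/\ell .
\]
All optimal warping paths in these $2^\ell$ iterations are unique.
\end{theorem}

Taking $\sigma=\ell^{-C}$ answers the question of a polynomial bound.

\begin{corollary}\label{cor:main}
For every fixed $d\ge1$, the smoothed complexity of DBA is
$2^{n^{\Omega(1)}}$ on a family of instances with $m$, $k$, and $1/\sigma$
polynomial in $n$. In particular, it is not bounded by any polynomial in $n$,
$m$, $k$, and $1/\sigma$.
\end{corollary}

For $d\ge2$ and such parameters, \eqref{eq:known} is $2^{O(n\log n)}$. Thus
this upper bound is correct apart from the power of $n$ in the exponent.

The initial assignment in Theorem~\ref{thm:main} depends on the perturbed
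input. This matches the upper bounds in~\cite{AMR,BDER}, which bound the
longest run. We make no claim about any particular initialization rule.

\subsection{Outline}

In an exponentially long run, most iterations move the centers by an
exponentially small amount, far below the noise level. We obtain such
iterations by letting a whole group of sequences change their paths
simultaneously, so that their effects nearly cancel. Each group represents one
bit. The instance also contains many binary choices that DBA never revises,
and we set them so that the noise cancels.

Section~\ref{sec:sums} proves the lemma on signed sums that makes this
possible. Section~\ref{sec:net} describes the network to be simulated.
Section~\ref{sec:instance} defines the instance, and Section~\ref{sec:tuning}
sets the binary choices. In Section~\ref{sec:run}, we follow the run of DBA and
prove Theorem~\ref{thm:main}.

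\subsection{Preliminaries}

Throughout, $\ell$ is sufficiently large and $q=10\ell$. We identify real
numbers with points on the first axis of $\RR^d$, and $u^{(1)}$ is the first
coordinate of $u$. Let $\eta=\ell^{-\kappa}$ for a large absolute constant
$\kappa$. We use the scales
\[
 \tau_0=\eta^{12},\quad \tau_1=\eta^{11},\quad \tau_2=\eta^{10},\quad
 \tau_3=\eta^{5},\quad \omega=\eta^{4},\quad \tau_4=\eta^{3},
\]
and the much smaller numbers $\delta=2^{-\ell}$ and $\eps=2^{-\ell^2}$. We
write $\Os(x)$ for a number or vector of norm at most $\ell^{c}x$, where $c$ is
an absolute constant that does not depend on $\kappa$. By choosing $\kappa$
last, we make each of the finitely many bounds $\Os(\eta)$ below smaller than
any inverse polynomial that we need.

An input is \emph{generic} if no input point equals the mean of two or more
input points. A perturbed input is generic with probability one.

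\section{A Property of Random Signed Sums}\label{sec:sums}

The following lemma holds for all targets simultaneously, so the target may
depend on the random vectors. It also tolerates a small quadratic distortion
of the vectors.

\begin{lemma}\label{lem:sums}
Let $N$ be even with $2\ell^3D\le N\le2^\ell$, and let $g_1,\dots,g_N$ be
independent standard Gaussian vectors in $\RR^D$. Let
$\psi_1,\dots,\psi_N\colon\RR^D\to\RR^D$ be fixed polynomial maps of degree at
most two with $\norm{\psi_i}_\infty\le N^{-3}$ on $[-\ell-1,\ell+1]^D$. With
probability $1-O(\ell^{-3})$, every $z\in\RR^D$ with $\norm z\le1$ admits signs
$\xi\in\{-1,1\}^N$ such that
\[
  \Bigl\lVert\sum_{i=1}^N\xi_i\bigl(g_i+\psi_i(g_i)\bigr)-z\Bigr\rVert\le\eps .
\]
\end{lemma}

\begin{proof}
First let all $\psi_i$ be zero. Put $M=N/2$ and fix $x\in\RR^D$. Let $U$ count
the $\xi\in\{-1,1\}^M$ with $\norm{\sum_{i\le M}\xi_ig_i-x}\le\eps/2$. Let $V$
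be $(2\pi M)^{-D/2}$ times the volume of a ball of radius $\eps/2$. Then
$V\ge(\eps/(3M))^D\ge2^{-2\ell^2D}$ and
\[
  \Ex[U]\ge2^MV\exp\bigl(-(\norm x+1)^2/(2M)\bigr).
\]
For two sign vectors, let $\rho=\langle\xi,\xi'\rangle/M$. If $|\rho|<1$,
bounding the joint density by its maximum shows that both are counted with
probability at most $V^2(1-\rho^2)^{-D/2}$. If $|\rho|=1$, the probability is
at most $V$. For uniformly random $\xi$ and $\xi'$, this gives
\[
  \frac{\Ex[U^2]}{4^MV^2}
  \le \Ex\bigl[e^{D\rho^2}\bigr]+2e^{-M/8}M^{D/2}+\frac{2^{1-M}}{V}.
\]
The three terms cover $|\rho|\le1/2$, $1/2<|\rho|<1$, and $|\rho|=1$. For the
second, we used Hoeffding's inequality and $1-\rho^2\ge1/M$. The last two terms
are $e^{-\Omega(M)}$. The even moments of $\rho\sqrt M$ are at most those of a
standard Gaussian, so the first term is at most
$(1-2D/M)^{-1/2}=1+O(\ell^{-3})$. From $\Pr[U>0]\ge\Ex[U]^2/\Ex[U^2]$, we get
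\[
  \Pr[U=0]\le(\norm x+1)^2/M+O(\ell^{-3}).
\]

Let $A$ be the set of all $x$ with $U>0$. Average the last bound over a
standard Gaussian $x$ and apply Markov's inequality. With probability
$1-O(\ell^{-3})$, the set $A$ has Gaussian measure at least $0.9$, and so does
the set $A'$ defined by $g_{M+1},\dots,g_N$. For $\norm z\le1$, the laws of $x$
and $z-x$ have total variation distance less than $1/2$. Hence some $x\in A$
satisfies $z-x\in A'$, which yields the signs.

For general $\psi_i$, let $\Psi(g)=(g_i+\psi_i(g_i))_{i\le N}$ and
$\Omega=[-\ell,\ell]^{ND}$. The partial derivatives of a quadratic polynomial
equal its central differences. Therefore the Jacobian of $\Psi$ is within
$DN^{-3}$ of the identity in operator norm on $\Omega$. It follows that $\Psi$
is injective on $\Omega$, with Jacobian determinant at least
$(1-DN^{-3})^{ND}\ge1/2$. Also, $\norm{\Psi(g)}^2\le\norm g^2+1$ on $\Omega$,
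so the Gaussian density at $\Psi(g)$ is at least half the density at $g$. A
change of variables gives
\[
  \Pr[g\in\Omega,\ \Psi(g)\in\mathcal B]\le4\Pr[g\in\mathcal B]
\]
for every measurable $\mathcal B$. Take for $\mathcal B$ the failure set of the
first case, and note that $\Pr[g\notin\Omega]\le2NDe^{-\ell^2/2}$.
\end{proof}

\section{A Slow Threshold Network}\label{sec:net}

Consider a graph on the nodes $1,\dots,q$, with a threshold $t_v$ for every
node and a coefficient $a_{v,e}$ for every edge $e$ and endpoint $v$. We put
$a_{v,e}=0$ if $v\notin e$. For a \emph{state} $s\in\{0,1\}^q$, let
\[
  y_e(s)=\sum_v a_{v,e}s_v
  \qquad\text{and}\qquad
  F_v(s)=\sum_{e\ni v}a_{v,e}\,y_e(s).
\]
The \emph{successor} of $s$ is the state $s'$ in which $s'_v=1$ if and only if
$F_v(s)>t_v$. As in Vattani's instance~\cite{Vattani}, every level of our
network runs the next level twice. The levels communicate by the request and
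acknowledge signals familiar from asynchronous circuits.

\begin{lemma}\label{lem:net}
Let $\lambda=1/100$. There is a network of maximum degree at most six, with
all coefficients and thresholds in $[-1,1]$, and a trajectory
$s^0,\dots,s^{2^\ell}$ in which consecutive states differ, such that every
state $s$ of the trajectory and every node $v$ satisfy
\begin{equation}\label{eq:margin}
  |F_v(s)-t_v|\ge\tfrac12\lambda^{2v+35}
  \qquad\text{and}\qquad
  \sum_{e\ni v}y_e(s)^2\le24\lambda^{2v-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $(i,p)$ for the node $10(i-1)+p$, where $1\le i\le\ell$ is its
\emph{level} and $1\le p\le10$. Every edge has a sign and is of one of two
kinds.
\begin{itemize}
\item Positive \emph{drive edges} join consecutive nodes of a level. For
      $i<\ell$, drive edges with signs $+,-,+,-$ join
      $(i,1),(i,3),(i,5),(i,7)$ to $(i+1,1)$.
\item For $i<\ell$, \emph{gate edges} with signs $+,-,+,-$ join
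      $(i,3),(i,5),(i,7),(i,9)$ to $(i+1,10)$. These four nodes of level $i$
      are \emph{gated}, with \emph{gate values} $\beta_v=1,0,1,0$.
\end{itemize}
For $e=\{u,v\}$ with $u<v$, let $a_{v,e}=\lambda^{v+1/2}$. Let $a_{u,e}$ have
the sign of $e$, and absolute value $\lambda^{v-1/2}$ for a drive edge and
$\lambda^{v+1/2}$ for a gate edge. Then $|y_e|\le2\lambda^{v-1/2}$ for every
node $v$ and every $e\ni v$. This proves the second inequality.

Let $I_v$ be the signed sum of $s_u$ over the drive edges $\{u,v\}$ with $u<v$.
Then $|\lambda^{-2v}F_v-I_v|\le12\lambda$. Put $t_1=-\lambda^2/2$, and
$t_v=\lambda^{2v}/2$ for all other nodes that are not gated. Node $1$ is always
set to $1$, and the others are set to $1$ exactly if $I_v\ge1$. These nodes
satisfy~\eqref{eq:margin} in every state.

For a gated node $v$ of level $i$, there is a $\lambda'\in[\lambda,4\lambda]$
with
\[
  |\lambda^{-2v}F_v(s)-s_{v-1}-\lambda's_v|\le3\lambda^2 .
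\]
We say that $v$ \emph{waits} if $s_{v-1}=1$, $s_v=s_{v+1}=0$, and
$s_{(i+1,1)}=\beta_v$. While $v$ waits, $F_v$ depends only on $s_w$, where
$w=(i+1,10)\le v+17$. Its two values differ by $\lambda^{2w+1}$, and the larger
one belongs to $s_w=\beta_v$. Let $t_v$ be their mean, so that
$|\lambda^{-2v}t_v-1|\le3\lambda^2$. We obtain three rules, each with the
margin required in~\eqref{eq:margin}. If $s_{v-1}=0$, then $s'_v=0$. If
$s_{v-1}=s_v=1$, then $s'_v=1$. If $v$ waits, then $s_v'=1$ exactly if
$s_w=\beta_v$. In all states considered below, one of these rules applies to
every gated node.

Suppose that level $i$ is $(0,1,\dots,1)$, its first node stays $0$, and all
later levels are zero. Then its nodes turn off from left to right. Meanwhile
$I_{(i+1,1)}\le0$, so the later levels remain zero. We call this a
\emph{reset}.

Now suppose that level $i$ is $(1,0,\dots,0)$, its first node stays $1$, and
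all later levels are zero. We claim that its nodes turn on from left to right,
that this takes at least $9\cdot2^{\ell-i}$ steps, and that all later levels
are zero when the last node turns on. The resulting configuration persists as
long as the first node is $1$. We call this a \emph{call}.

The claim is clear for $i=\ell$. For $i<\ell$, the nodes $(i,2)$ and $(i+1,1)$
turn on in the first step. Node $(i,3)$ then waits during a call of level
$i+1$, and turns on when that call is complete. One step later, $(i,4)$ turns
on and $(i+1,1)$ turns off. Node $(i,5)$ then waits during a reset of level
$i+1$, and turns on afterwards. One step later, $(i,6)$ and $(i+1,1)$ turn on.
In the same way, $(i,7)$ waits for a second call and $(i,9)$ for a second
reset. Finally $(i,10)$ turns on. The claim follows by induction.

Starting from $s^0=(1,0,\dots,0)$, the network performs a call of level $1$.
This lasts more than $2^\ell$ steps, and no fixed point occurs before it ends.
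\end{proof}

\section{The Instance}\label{sec:instance}

We first define a \emph{skeleton} of integer points on the first axis. Then we
add small offsets, most of them random. The offsets belong to the adversary
and are independent of the noise. The instance is scaled into $[0,1]^d$ at the
end of the proof. Let
\[
 N_1=30\ell^3qd,\qquad G=N_1+1,\qquad N_2=2\ell^3G,\qquad N_3=58\ell^3qdN_2 .
\]

\subsection{The Skeleton}

\paragraph{Centers.}
Centers $1$ and $k$ are the \emph{ends}, and the others form the \emph{core}.
The core is divided into intervals called \emph{zones}. A zone consists of a
\emph{body} followed by a \emph{tail}. The body is a sequence of \emph{cells},
each with a left and a right center. There are the following zones, in any
fixed order.
\begin{itemize}
\item Every node $v$ of the network \emph{owns} a zone $(v,e)$ for each edge
      $e\ni v$, and one more zone $(v,*)$. Each of them has $2N_2$ cells and a
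      tail of one center.
\item The \emph{store} has $N_3$ cells and a tail of $6k_0$ centers. Here
      $k_0$ is the number of all centers outside this tail.
\end{itemize}
Thus $k=7k_0$, and we let $m=k$. Put $H=1000k$, number the zones
$z=0,1,\dots$, and let $H_z=H+100z$. The skeleton position $\bar c_j$ of center
$j$ is $0$ at the ends, $H_z+(i\bmod2)$ in the $i$th cell of zone $z$, and
$H_z+5$ in its tail. The core lies in $[H,1.1H]$.

\paragraph{Sequences.}
A \emph{half} is a list of points with one block for every zone, in the order
of the zones. Each core center is \emph{represented} by one point of the half.
The block for zone $z$ has one of three forms.
\begin{itemize}
\item \emph{Coarse:} the single point $H_z$ represents the whole zone.
\item \emph{Split:} $H_z$ represents the body, and $H_z+5$ represents the tail.
\item \emph{Fine:} every body center $j$ is represented by its own point
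      $\bar c_j$, and one point $H_z+5$ represents the tail.
\end{itemize}
For every node $v$, there is a \emph{group} of $G$ sequences, namely one
\emph{leader} and $N_1$ \emph{followers}. Their halves are fine on the zones
owned by $v$, split on the zones $(w,\{v,w\})$, and coarse elsewhere. There are
also $N_3$ \emph{ballast} sequences, whose halves are fine everywhere. Each of
these $n_0=qG+N_3$ sequences $b$ has the form
\[
  0,\dots,0,\quad P_b,\quad -S_b,\quad Q_b,\quad 0,
\]
where $P_b$ and $Q_b$ are two copies of its half, with the following addition
for leaders. For every cell in a zone owned by $v$, the leader of $v$ has three
\emph{inner points} at the position of the cell. They are inserted between the
two representatives of the cell, in $P_b$ for the first $N_2$ cells of the zone
and in $Q_b$ for the last $N_2$ cells.

Since $N_2$ is even, $P_b$ and $Q_b$ are always equal as multisets. The number
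$S_b$ is the sum of either, and we call the point $-S_b$ the \emph{pivot}. A
half has at most $3k_0$ points, so we can choose a positive number of leading
zeros to make the length $m$.

\paragraph{Routes.}
On \emph{route $0$}, the leading zeros are matched to center $1$, every core
center is matched to its representative in $P_b$, and all points after $P_b$
are matched to center $k$. On \emph{route $1$}, all points before $Q_b$ are
matched to center $1$, every core center is matched to its representative in
$Q_b$, and the last point is matched to center $k$. In both cases, each inner
point of the half that is aligned with the core is matched to exactly one
center of its cell. We call these warping paths \emph{regular}. Because of the
pivot, the skeleton points that a regular path matches to an end sum to zero.

\subsection{The Offsets}

For a displacement of the points of a follower or ballast sequence, let $T_j$
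be the total displacement of the points matched to center $j$ on route $1$,
minus the same total on route $0$. Displacing one point by $x$ has the
following effect.
\begin{itemize}
\item A point of $P_b$ adds $x$ to $T_1$, and $-x$ to $T_j$ for each $j$ it
      represents.
\item A point of $Q_b$ adds $-x$ to $T_k$, and $x$ to $T_j$ for each $j$ it
      represents.
\item The pivot adds $x$ to $T_1$ and $-x$ to $T_k$.
\end{itemize}

Outside the bodies owned by $v$, the core is partitioned into
\emph{stretches}: the maximal sets of centers that share a representative in
the halves of group $v$. Let $J_v$ consist of the two ends and one center of
each stretch. Then $|J_v|\le15q$. For a follower of $v$, we can give
$(T_j)_{j\in J_v}$ any value. First use the points of $P_b$ that represent the
stretches. Then correct $T_1$ and $T_k$ with one point of $P_b$ and one of
$Q_b$ in an owned body.

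For a family $(x_j)_{j\le k}$ of vectors, let $[x]$ list all $x_j$ with $j$
outside the store, followed by the sum of the $x_j$ over the store. It has at
most $29qN_2$ entries. For a ballast sequence, we can give $[T]$ any value. Use
the points of $P_b$ for the core centers outside the store, and the pivot for
$T_k$. It remains to set $T_1$ and the sum over the store. A point of $P_b$ in
the body of the store changes this pair by $(x,-x)$, and the point for its tail
changes it by $(x,-6k_0x)$. These two moves suffice.

In both cases, we fix a solution that is linear in the prescribed value, with
coefficients $\Os(1)$. We now add the following offsets to the skeleton. All
Gaussian variables $g$ are standard and independent, with new variables for
every zone.
\begin{enumerate}
\item[(O1)] Every follower $b$ of $v$ gets offsets with
      $(T_j)_{j\in J_v}=\tau_1g_b$, where $g_b$ is a Gaussian vector.
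\item[(O2)] For every zone $(v,e)$ with $e\ne*$, every cell $i$ in it, and
      every follower $b$ of $v$, the left and right representatives of the
      cell in $P_b$ get the real offsets $\tau_2g_{i,b}$ and $-\tau_2g_{i,b}$.
\item[(O3)] For every zone $(v,*)$, every $i\le N_2$, and every member $b$ of
      group $v$, the left representatives of the cells $i$ and $i+N_2$ in
      $P_b$ get the real offsets $\tau_3g_{i,b}$ and $-\tau_3g_{i,b}$.
\item[(O4)] Every ballast sequence $b$ gets offsets with $[T]=\tau_4g_b$, where
      $g_b$ is a Gaussian vector.
\item[(O5)] Every triple of inner points gets the offsets $-\omega,0,\omega$.
\item[(O6)] Every ballast sequence $b$ is given its own cell of the store. The
      representatives of this cell get the offsets $(\eta,-\eta)$ in $P_b$ and
      $(-\eta,\eta)$ in $Q_b$.
\end{enumerate}
The Gaussian variables are \emph{tame} if all their coordinates have absolute
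value at most $\ell+1$. This fails with probability $e^{-\Omega(\ell^2)}$. From
now on, all estimates assume tame variables and noise of absolute value at most
$\tau_0$ in every coordinate.

\paragraph{Anchors.}
Coarse and split blocks pull the means away from the positions $\bar c_j$. We
compensate for this with $n_1=60kn_0$ further sequences, so that $n=n_0+n_1$.
For each of the first $n_0$ sequences, take the sum of $x-\bar c_j$ over its
points $x$ matched to center $j$, and average it over the two routes. Here the
points carry offsets but no noise, and the first two points of each inner
triple go to the left center. Let $\rho_j$ be the sum of these $n_0$ averages.
Then $\norm{\rho_j}\le6n_0$, and $\rho_j$ is constant on the tail of the store.

An \emph{anchor} has the skeleton $0,\dots,0,P,0$, where the half $P$ is fine
everywhere. Its first and last points represent the ends. The representative of
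center $j$ gets the offset $-\rho_j/n_1$, of norm at most $1/(10k)$. The only
\emph{regular} path of an anchor matches the leading zeros to center $1$ and
every center to its representative.

The numbers $n$, $m$, and $k$, and all skeleton coordinates, are bounded by a
polynomial in $\ell$ that does not depend on $\kappa$.

\subsection{Optimal Warping Paths}

Close to the skeleton, only regular paths need to be compared.

\begin{lemma}\label{lem:paths}
Let the input be generic, and let $c_1,\dots,c_k$ be the means of an
assignment, with $c_j=\bar c_j+\Os(\eta)$ for all $j$. Then all optimal warping
paths for these centers are regular.
\end{lemma}

\begin{proof}
Consider the skeleton of a sequence $b$ that is not an anchor, together with
the centers $\bar c_j$. The representative of a core center is a nearest point
of its half, at distance at most $5$. All regular paths therefore have the same
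cost, and this cost is at most
\[
  S_b^2+\sum_{x\in P_b}x^2+25k\le S_b^2+1.1HS_b+25k<(S_b+H)^2 .
\]
So an optimal path does not match the pivot to the core. Suppose that it
matches the pivot to center $1$; the other case is symmetric. Then all earlier
points are matched to center $1$, at a total cost of
$S_b^2+\sum_{x\in P_b}x^2$. Every core center costs at least its squared
distance to $Q_b$. Route $1$ attains these bounds. Hence the optimal path
matches core centers only to nearest points of $Q_b$, and it matches no point
of $Q_b$ to an end.

This determines the path on coarse and split blocks. On a fine block, all pairs
have cost zero. Consecutive cells have different positions, so the points of
each cell are matched within that cell, and the tail is matched to its
representative. Thus the path is regular, except that a point may be matched
to both centers of its cell.

Skeleton costs are integers, and passing to the actual points and centers
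changes the cost of any path by $\Os(\eta)<1/2$. So a path that is optimal for
the actual data has the form just described. If it matches a point of a fine
block to both centers of its cell, one of these two pairs can be replaced by a
diagonal step. By genericity, this lowers the cost. Hence the path is regular.

The regular path of an anchor has at most $2k$ pairs, each of cost at most
$(5k)^{-2}$, so it costs less than $1/4$. Any pair with different skeleton
positions costs more than $1/4$. A path without such a pair contains the
regular path, and additional pairs have positive cost by genericity.
\end{proof}

\section{Cancelling the Noise}\label{sec:tuning}

\subsection{Signs and Reference Centers}

The binary choices announced in the introduction are the following
\emph{signs}.
\begin{itemize}
\item Every follower $b$ has a sign $\xi_b$. For leaders, $\xi_b=1$.
\item Every cell outside the store has a sign. Its first inner point belongs to
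      the left center and its third to the right center. The second belongs to
      the left center if the sign is $1$, and to the right center otherwise.
\item Every ballast sequence $b$ has a sign $\xi_b$.
\end{itemize}
Given the signs, a state $s\in\{0,1\}^q$ defines an assignment $\pi(s)$ of
regular paths. A member $b$ of group $v$ takes route $s_v$ if $\xi_b=1$, and
route $1-s_v$ otherwise. A ballast sequence takes route $1$ if $\xi_b=1$, and
route $0$ otherwise.

Let $M_j(s)$ be the number of points matched to center $j$. Call a cell
\emph{full} if its inner points are matched to it. In a zone owned by $v$, the
first $N_2$ cells are full if $s_v=0$, and the last $N_2$ if $s_v=1$. A full
cell has $(M_j,M_{j+1})=(n+2,n+1)$ for sign $1$, and the reverse for sign
$-1$. All other core centers have $M_j=n$. Thus the sum of $1/M_j(s)$ over an
owned body is always
\[
  \Lambda=N_2\Bigl(\frac2n+\frac1{n+1}+\frac1{n+2}\Bigr).
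\]
An edge $e=\{v,w\}$ has the two zones $(v,e)$ and $(w,e)$. Define
$\varphi_j^e(s)$ as $1/M_j(s)$ on their bodies, $-\Lambda$ on their tails, and
$0$ elsewhere. Then $\varphi^e(s)$ sums to zero over every zone. The numbers
\[
  \hat f_{v,j}=\delta\sum_e a_{v,e}M_j(s)\varphi^e_j(s)
\]
depend neither on $s$ nor on the signs, and they are constant on every stretch
of $v$. We also have
\[
  \sum_jM_j(s)\varphi^e_j(s)^2=\Gamma:=2(\Lambda+n\Lambda^2).
\]

We expand all costs around reference centers $c_j^*$. For a member $b$ of group
$v$, let $X^0_{b,j}$ and $X^1_{b,j}$ be the sets of its points that are matched
to center $j$ when $s_v=0$ and $s_v=1$, respectively. Define
\begin{align*}
 u_{b,j}&=\sum_{x\in X^1_{b,j}}(x-c_j^*)-\sum_{x\in X^0_{b,j}}(x-c_j^*),
 &\nu_{b,j}&=|X^1_{b,j}|-|X^0_{b,j}|,\\
 \theta_b&=\sum_j\Bigl(\sum_{x\in X^0_{b,j}}\norm{x-c_j^*}^2
            -\sum_{x\in X^1_{b,j}}\norm{x-c_j^*}^2\Bigr),
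 &\chi_{b,e}(s)&=\sum_ju_{b,j}^{(1)}\varphi_j^e(s).
\end{align*}
Let $f_{v,j}$ be the sum of $u_{b,j}$ over group $v$. Let $R_j$ be the sum of
$x-c_j^*$ over all points that $\pi(0,\dots,0)$ matches to center $j$.

Write $x^P_{b,j}$ and $x^Q_{b,j}$ for the two representatives of a core center
$j$. Unless $b$ is a leader and $j$ lies in a body owned by its node,
\begin{equation}\label{eq:u}
  \nu_{b,j}=0\qquad\text{and}\qquad u_{b,j}=\xi_b\,(x^Q_{b,j}-x^P_{b,j}).
\end{equation}

We now specify the reference centers. At the ends and in the store,
$c_j^*=\bar c_j$. If $j$ lies in a body owned by $v$, and $K_j$ is the nonempty
set of inner points that belong to it, then
\[
  f_{v,j}=\sum_{b}\xi_b(x^Q_{b,j}-x^P_{b,j})\pm\sum_{x\in K_j}(x-c_j^*),
\]
where $b$ ranges over group $v$. We let $c_j^*$ be the unique solution of
$f_{v,j}=\hat f_{v,j}$. It is an affine function of the points that group $v$
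has for this cell, and it lies within $\Os(\tau_3)$ of the mean of $K_j$. For a
cell with sign $\zeta$ and centers $j$ and $j+1$, this means
\begin{equation}\label{eq:cell}
 c_j^*=\bar c_j-\tfrac34\omega+\tfrac14\zeta\omega+\Os(\tau_3),\qquad
 c_{j+1}^*=\bar c_j+\tfrac34\omega+\tfrac14\zeta\omega+\Os(\tau_3).
\end{equation}
Finally, the tail of every owned zone is placed so that $c_j^*-\bar c_j$ sums
to zero over the zone. Altogether, $c_j^*=\bar c_j+\Os(\omega)$ for all $j$.

\subsection{Choosing the Signs}

The next lemma is the main step. Parts (a) and (d) control the positions of the
centers. Parts (b) and (c) make all members of a group react to them in the
same way.

\begin{lemma}\label{lem:tuning}
Fix any noise of absolute value at most $\tau_0$ in every coordinate. With
probability $1-O(\ell^{-2})$ over the offsets, the Gaussian variables are tame
and there are signs such that the following holds for all nodes $v$ and all
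members $b$ of group $v$.
\begin{enumerate}
\item[(a)] $f_{v,j}=\hat f_{v,j}+\Os(\eps)$ for all centers $j$.
\item[(b)] $\chi_{b,e}(s)=\delta a_{v,e}\Gamma/G+\Os(\eps)$ for all edges $e$
      and states $s$.
\item[(c)] $\theta_b=-2\delta^2t_v\Gamma/G+\Os(\eps)$.
\item[(d)] $[R]=\Os(\eps)$. In the store, $R_j=\Os(\tau_4)$ on the tail, and
      $(R_j,R_{j+1})=\xi_{b'}(-\eta,\eta)+\Os(\tau_4)$ on the cell of each
      ballast sequence $b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We expose the variables of (O1), (O2), (O3), and (O4) in four steps. In each
step, we apply Lemma~\ref{lem:sums} and take the lexicographically first
suitable signs. The maps $\psi_i$ are determined by the noise and the earlier
steps, and the targets do not depend on later steps. After normalization, both
the maps and the targets are $\Os(\eta)$, so the lemma applies if $\kappa$ is
large. The numbers $N_1$, $N_2$, and $N_3$ were chosen to meet its condition on
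the dimension. There are $O(\ell)$ applications, which gives the claimed
probability.

\paragraph{Step 1: the followers.}
On the bodies owned by $v$, (a) holds by the definition of $c^*$, whatever the
signs are. On a stretch of $v$, both $f_{v,j}$ and $\hat f_{v,j}$ are constant.
So it suffices to consider $j\in J_v$.

For these $j$, the skeleton contributes zero to $u_{b,j}$. So do (O2), (O3),
and (O5), because they affect only points for owned bodies and sum to zero in
each half. Hence
\[
  (f_{v,j})_{j\in J_v}=f^0+\tau_1\sum_{b\text{ follower of }v}\xi_b(g_b+\psi_b),
\]
where $f^0=\Os(\tau_0)$ and $\psi_b=\Os(\tau_0/\tau_1)$ depend only on the
noise. The normalized target is $\Os((\tau_0+\delta)/\tau_1)=\Os(\eta)$.
Lemma~\ref{lem:sums} yields signs for which (a) holds, regardless of all later
choices.

\paragraph{Step 2: the cells in the zones of the edges.}
If $v\notin e$, then group $v$ is coarse on both zones of $e$. Thus $u_{b,j}$
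is constant on each of them, and $\chi_{b,e}(s)=0$, as required.

Let $e=\{v,w\}$, fix the value of $s_v$, and let $b$ be a follower of $v$.
By~\eqref{eq:u}, its vectors $u_{b,j}$ do not depend on any cell sign. They are
constant on the body of $(w,e)$, where $\varphi^e(s)$ sums to $\Lambda$. So the
zone $(w,e)$ contributes to $\chi_{b,e}(s)$ an amount $\Os(\tau_1)$ that is
independent of $s$ and of the cell signs. The same is true for the tail of
$(v,e)$. For the $i$th cell of $(v,e)$, with centers $j$ and $j+1$,
\[
 u^{(1)}_{b,j}=-\xi_b\tau_2g_{i,b}+\Os(\tau_1),\qquad
 u^{(1)}_{b,j+1}=\xi_b\tau_2g_{i,b}+\Os(\tau_1),
\]
and the error terms are already fixed after Step~1. If the cell is not full, it
contributes $(u^{(1)}_{b,j}+u^{(1)}_{b,j+1})/n=\Os(\tau_1)$. If it is full and
has sign $\zeta_i$, it contributes
\[
 \tfrac12\Bigl(\frac1{n+1}+\frac1{n+2}\Bigr)
   \bigl(u^{(1)}_{b,j}+u^{(1)}_{b,j+1}\bigr)
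 +\tfrac12\zeta_i\mu\bigl(u^{(1)}_{b,j+1}-u^{(1)}_{b,j}\bigr),
 \qquad\mu=\frac1{(n+1)(n+2)} .
\]
Therefore
\[
  \xi_b\chi_{b,e}(s)=\chi_b^0+\mu\tau_2\sum_{i\text{ full}}
     \zeta_i(g_{i,b}+\psi_{i,b}),
\]
with constants $\chi_b^0=\Os(\tau_1)$ and $\psi_{i,b}=\Os(\eta)$. We apply
Lemma~\ref{lem:sums} with one coordinate for each follower and one vector for
each full cell. This gives (b) for all followers and the given value of $s_v$.
The two values of $s_v$ use disjoint sets of cells, so we can treat them
separately.

By (a), the sum of $\chi_{b,e}(s)$ over the whole group is
\[
  \sum_jf^{(1)}_{v,j}\varphi^e_j(s)=\delta a_{v,e}\Gamma+\Os(\eps).
\]
Subtracting the $G-1$ followers gives (b) for the leader.

\paragraph{Step 3: the cells in the zones $(v,*)$.}
We give the cells $i$ and $i+N_2$ of the zone $(v,*)$ the signs $\zeta_i$ and
$-\zeta_i$. We claim that, for all $\zeta$ and all tame values of the variables
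in (O3),
\begin{equation}\label{eq:theta}
  \xi_b\theta_b=-\tau_3\omega\sum_{i\le N_2}\zeta_ig_{i,b}+\Os(\eta^{10}).
\end{equation}
The left side is the cost of route $0$ minus the cost of route $1$ at the
reference centers. We estimate its parts, using $\tau_2=\tau_3^2=\eta^{10}$.
\begin{itemize}
\item The ends contribute
      $\sum_{x\in Q_b}\norm x^2-\sum_{x\in P_b}\norm x^2$, which is zero for
      the skeleton. In each half, the offsets (O2), (O3), and (O5) come in
      opposite pairs on points with the same skeleton position, so they
      produce no linear terms. Both halves contain equally many terms
      $\omega^2$. What remains is $\Os(\tau_1+\tau_3^2)$.
\item The inner points of a full cell cost $\omega^2/2+\Os(\tau_0+\tau_3^2)$,
      because $c_j^*$ is within $\Os(\tau_3)$ of the mean of $K_j$. Both routes
      have equally many full cells, so the terms $\omega^2/2$ cancel.
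\item The representatives of a core center $j$ contribute
      $\norm{x^P_{b,j}-c_j^*}^2-\norm{x^Q_{b,j}-c_j^*}^2$. This is
      $\Os(\tau_2)$ unless $x^P_{b,j}$ has an offset $o$ from (O3). In that
      case, it is $-2o\,(c_j^*-\bar c_j)^{(1)}+\Os(\tau_1+\tau_3^2)$.
      By~\eqref{eq:cell}, the cells $i$ and $i+N_2$ together give
      $-\tau_3\omega\zeta_ig_{i,b}+\Os(\eta^{10})$.
\end{itemize}
This proves~\eqref{eq:theta}.

We also need the exact dependence on the signs. Let $g_i=(g_{i,b})_b\in\RR^G$.
The reference centers of the cells $i$ and $i+N_2$ depend on the new signs and
variables only through $\zeta_i$ and $g_i$, and they are affine in $g_i$. The
reference center of the tail is a sum of such terms. It enters $\theta_b$
affinely, with the fixed coefficient $2u_{b,j}$. On a zone $(w,*)$ with
$w\ne v$, the sequence $b$ is coarse. The contribution of this zone to
$\theta_b$ thus depends on its reference centers only through their sum, which
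is constant by construction. Consequently,
\[
  -\frac{(\xi_b\theta_b)_b}{\tau_3\omega}=Y^0+\sum_{i\le N_2}\zeta_iY_i(g_i),
\]
where $Y_i$ is a polynomial map of degree at most two and $Y^0$ does not depend
on any sign chosen in this step.

Recall that $\tau_3\omega=\eta^9$. Averaging~\eqref{eq:theta} over all $\zeta$
shows that $Y^0=\Os(\eta)$. Averaging it after multiplication by $\zeta_i$
shows that $Y_i(g_i)=g_i+\Os(\eta)$ on $[-\ell-1,\ell+1]^G$. Now
Lemma~\ref{lem:sums} gives (c), separately for every $v$. These signs do not
affect (b), since all $\varphi^e$ vanish on the zones $(v,*)$.

\paragraph{Step 4: the ballast.}
Neither the reference centers nor (a)--(c) depend on the ballast or the
anchors. Consider the sum of $x-\bar c_j$ over the points that
$\pi(0,\dots,0)$ matches to center $j$. The anchors contribute
$-\rho_j+\Os(\tau_0)$. A member of a group contributes its share of $\rho_j$ up
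to $\Os(\omega)$, because its skeleton contributes equally on both routes. A
ballast sequence $b$ contributes its share of $\rho_j$, plus a noise term
$\Os(\tau_0)$ that does not depend on $\xi_b$, plus $\frac12\xi_bT_j^b$. Here
$T^b$ is the family $T$ for the total displacement of $b$, including the noise.
Since $c_j^*=\bar c_j+\Os(\omega)$, we get
\begin{equation}\label{eq:R}
  R_j=R^0_j+\tfrac12\sum_{b\text{ ballast}}\xi_bT_j^b ,
\end{equation}
where $R_j^0=\Os(\omega)$ does not depend on the ballast signs. The offsets
(O6) contribute zero to $[T^b]$. Hence $[T^b]=\tau_4(g_b+\psi_b)$ with a
constant $\psi_b=\Os(\tau_0/\tau_4)$. As $\omega/\tau_4=\eta$,
Lemma~\ref{lem:sums} yields $[R]=\Os(\eps)$.

The rest of (d) also follows from~\eqref{eq:R}. Indeed, (O6) contributes
$(-2\eta,2\eta)$ to $T^b$ on the cell of $b$, and all other terms are
$\Os(\tau_4)$.
\end{proof}

\section{A Long Run of DBA}\label{sec:run}

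With the signs in place, one iteration of DBA performs one step of the network.

\begin{lemma}\label{lem:step}
Suppose that the input is generic and that the signs satisfy (a)--(d). Let $s$
be a state that satisfies~\eqref{eq:margin}, and let $s'$ be its successor.
Then $\pi(s')$ is the unique optimal assignment for the means of $\pi(s)$.
\end{lemma}

\begin{proof}
The means of $\pi(s)$ are $c_j=c_j^*+\Delta_j$, where
\[
  \Delta_j=\frac{R_j+\sum_vs_vf_{v,j}}{M_j(s)} .
\]
By (a) and (d), and since $M_j=n$ in the store,
\begin{equation}\label{eq:Delta}
 \Delta_j=\delta\sum_ey_e(s)\varphi_j^e(s)+\Os(\eps)\ \text{ outside the store},
 \qquad \sum_{j\text{ in the store}}\Delta_j=\Os(\eps).
\end{equation}
Each $\Delta_j$ in the store is $\Os(\eta)$. Hence Lemma~\ref{lem:paths}
applies, and we only have to compare regular paths. There is nothing to compare
for the anchors.

\paragraph{Inner points.}
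By~\eqref{eq:Delta}, the estimates~\eqref{eq:cell} hold for $c$ as well as for
$c^*$. Relative to the position of the cell, and up to $\Os(\tau_3)$, the inner
points lie at $-\omega,0,\omega$. The centers lie at $-\omega/2$ and $\omega$
for sign $1$, and at $-\omega$ and $\omega/2$ for sign $-1$. Every inner point
is therefore strictly closer to the center that it belongs to. So on either
route, the best path of a leader is the one given by the cell signs.

\paragraph{Ballast.}
Let $b$ be a ballast sequence. Discard all displacements of order $\Os(\tau_4)$
from its points and from the centers. This changes costs by $\Os(\tau_4)$. What
remains is the skeleton, the offsets (O6), and the displacement
$\xi_{b'}(-\eta/n,\eta/n)$ of the cell of each ballast sequence $b'$. The two
routes of $b$ now have equal total cost outside the cell of $b$. In that cell,
the route given by $\xi_b$ is cheaper by
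\[
  2(\eta+\eta/n)^2-2(\eta-\eta/n)^2=8\eta^2/n .
\]
This exceeds $\Os(\tau_4)=\Os(\eta^3)$, so $b$ keeps its route.

\paragraph{Groups.}
Let $b$ belong to group $v$. The cost of its path for $s_v=0$ minus the cost of
its path for $s_v=1$, at the centers $c$, is exactly
\[
  A_b=\theta_b+2\sum_j\langle u_{b,j},\Delta_j\rangle
      -\sum_j\nu_{b,j}\norm{\Delta_j}^2 .
\]
In the store, $u_{b,j}$ is constant and $\nu_{b,j}=0$. By~\eqref{eq:Delta} and
(b), the middle term is
\[
  2\delta\sum_ey_e(s)\chi_{b,e}(s)+\Os(\eps)
  =\frac{2\delta^2\Gamma}{G}F_v(s)+\Os(\eps).
\]
The last term involves only the ends, where $\Delta_j=\Os(\eps)$, and the
bodies owned by $v$. On each such body, $\sum_j|\nu_{b,j}|\le6N_2$ and
$|\varphi^e_j|\le1/n$. So its absolute value is at most
\[
  \frac{6N_2\delta^2}{n^2}\sum_{e\ni v}y_e(s)^2+\Os(\eps).
\]
Using (c), $\Gamma\ge4N_2/n$, and $n\ge qG$, we obtain
\[
 \Bigl|\frac{G\,A_b}{2\delta^2\Gamma}-\bigl(F_v(s)-t_v\bigr)\Bigr|
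 \le\frac1q\sum_{e\ni v}y_e(s)^2+\Os(\eps/\delta^2)
 \le\frac{24}q\lambda^{2v-1}+\Os\bigl(2^{2\ell-\ell^2}\bigr).
\]
As $\lambda$ is constant and $v\le q=10\ell$, the right side is less than
$\frac12\lambda^{2v+35}$ for large $\ell$. By~\eqref{eq:margin}, $A_b$ is
nonzero and has the sign of $F_v(s)-t_v$. Hence every member of group $v$
strictly prefers its path in $\pi(s')$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

Let $B=kH$. For tame variables, all coordinates of the unperturbed instance lie
in $[-B,B]$. Choose $C$ such that $n,m\le\ell^C$ and
$2B\ell^{-C}\le\tau_0/\ell$. Given $\sigma\le\ell^{-C}$, add Gaussian noise of
standard deviation $2B\sigma$. With probability $1-e^{-\Omega(\ell^2)}$, all
its coordinates have absolute value at most $\tau_0$. The input is generic with
probability one.

By Lemma~\ref{lem:tuning}, the variables are tame and suitable signs exist with
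probability $1-O(\ell^{-2})$ over the offsets and the noise together. By
averaging, there is a fixed tame choice of the offsets for which suitable signs
exist with probability at least $1-1/\ell$ over the noise alone. The adversary
takes this choice and applies the map $x\mapsto(x+B)/(2B)$ to every coordinate.
The instance then lies in $[0,1]^d$ and the noise has standard deviation
$\sigma$, while the behavior of DBA is unchanged.

If suitable signs exist, start DBA with $\pi(s^0)$. By Lemmas~\ref{lem:net}
and~\ref{lem:step}, it passes through $\pi(s^1),\dots,\pi(s^{2^\ell})$. Each of
these assignments differs from its predecessor and is the unique optimum for
the predecessor's means. Thus the cost strictly decreases, and DBA does not
stop. This proves Theorem~\ref{thm:main}.

For $\sigma=\ell^{-C}$, we have $\ell\le n\le\ell^C$ and
$m,k,1/\sigma\le\ell^C$, while $\Ex[L]\ge2^{\ell-1}$. This proves
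Corollary~\ref{cor:main}.

\section{Conclusions}

The smoothed complexity of DBA is not polynomial, even for univariate time
series. The proof uses little about the noise: it applies to any noise with a
joint density whose coordinates are, with high probability, below a suitable
inverse polynomial. It relies on a feature of warping paths that $k$-means
lacks. One point can be matched to a long interval of centers, so a single
cancellation protects the whole interval.

Three questions remain. The first is the right power of $n$ in the exponent,
which we have not tried to optimize. The second is whether the lower bound
survives noise of constant standard deviation. The third is whether DBA takes
polynomially many iterations in expectation if it is started with a randomly
chosen input sequence, or with centers fixed before the perturbation. By
Theorem~\ref{thm:main}, a proof of such a bound would have to use the
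initialization.

\end{document}
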